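# An optimal ordering of the Fourier basis for images with edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a piecewise smooth image can be recovered from $m$ Fourier coefficients, and which coefficients to take. In every dimension $d\ge2$ we construct one explicit ordering of $\mathbb Z^d$ with the following property. For every $\alpha>1$, its first $m$ frequencies determine each image that is $C^\alpha$ away from separated $C^\alpha$ edges with $L^2$ error $O(m^{-\alpha/(2(d-1))})$. The reconstruction is stable and takes polynomial time. No $m$ continuous measurements of any kind achieve a better order. In particular, the benchmark rate $m^{-1}$ for planar cartoons is attained by Fourier sampling with no logarithmic loss. In the plane, Fourier samples remain optimal when the background is rougher than the edges, but in three or more dimensions they can lose a power of $m$. We also prove that linear orderings, independent random sampling from a radially decreasing density, and guarantees based only on sparse approximation all miss the optimal planar rate.

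## 1 Introduction

Compressed sensing began with the recovery of a piecewise constant phantom from a small part of its Fourier transform [8], and Fourier sampling remains the model for applications such as Magnetic Resonance Imaging. The main design choice in these problems is the set of frequencies. The theories of asymptotic incoherence [2] and local coherence [14] explain why this set should thin out away from the origin.

Jones, Adcock & Hansen [12] asked how the Fourier basis should be ordered in $d$ dimensions. They answered this question for the criterion of fastest coherence decay against a wavelet basis. For separable wavelets in two dimensions one should order by the norm of the frequency, while in higher dimensions the answer depends on smoothness. They also noted that wavelets are not the best representation of curved edges. Coherence is a proxy for a more basic question: *which $m$ frequencies give the smallest reconstruction error for an image with edges, and how small is that error?*

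The standard model is the class of planar cartoons, which are $C^2$ away from a $C^2$ curve. Their optimal $m$-term approximation rate in $L^2$ is $m^{-1}$ [10, 7], whereas wavelets give $m^{-1/2}$. Kutyniok & Lim [15] accordingly call a Fourier sampling scheme asymptotically optimal if it attains the error $O(m^{-1})$. Their work is the closest to ours. Using random directional sampling and shearlets, they obtain $m^{-1+\varepsilon}$ on a subclass of cartoons whose significant coefficients are spread almost evenly over directions.

More recently, Alberti, Felisi & Güleken [3] found that coherence estimates require about as many samples with shearlets as with wavelets, up to logarithms. Adcock, Brugiapaglia & King-Roskamp [1] asked how close to optimal Fourier sampling is for piecewise smooth functions, and came within a logarithmic factor in one dimension. Siegel [17] obtained nearly optimal results for Besov balls, which do not encode the regularity of edges.

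This paper attains the optimal rate up to a constant, in every dimension, with no lower bound on the curvature of an edge or on the size of its jump. The sampling pattern is deterministic. In the plane it consists of a small disc and segments of parallel lines in six directions.

Our reconstruction belongs to the algebraic tradition of Eckhoff [11], who subtracts a piecewise polynomial carrying the singularities. We borrow localization by smooth cutoffs from Batenkov & Yomdin [6], and the use of frequencies $R,2R,3R,\dots$ from Batenkov [4]. Levinov, Yomdin & Batenkov [16] apply such methods slice by slice to fully sampled, bandlimited planar data. The difficulty here is that, to resolve an edge at scale $1/R$, we can afford only a bounded number of hyperplanes at frequency $R$. That is too few to multiply the image by a cutoff in the usual way.

The results are asymptotic, and we do not claim that the constants or the decoder are practical. Corners and junctions of edges are not covered.

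### 1.1 Setup & Key Concepts: Cartoons, Orderings & Recovery Error

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$. For $x\in\mathbb R^d$ write $x'=(x_2,\dots,x_d)$. The space $C^\gamma$ consists of functions whose derivatives up to order $\lceil\gamma\rceil-1$ are bounded, those of top order being Hölder continuous with exponent $\gamma+1-\lceil\gamma\rceil$.

**Definition 1.1 (Cartoons).** Let $\alpha,\beta>1$ and $A\ge10$. A real function $f$ on $\mathbb T^d$ belongs to $\mathcal E^{\alpha,\beta}=\mathcal E^{\alpha,\beta}(A)$ if, on the ball of radius $1/A$ about any point $x_0$, it agrees almost everywhere with
$$f_0+f_1\mathbf 1_{\{G>0\}},\qquad G(x)=z_1-g(z'),\quad z=O(x-x_0).\tag{1}$$
Here $O$ is orthogonal and $\|f_0\|_{C^\beta(\mathbb R^d)},\|f_1\|_{C^\beta(\mathbb R^d)},\|g\|_{C^\alpha(\mathbb R^{d-1})}\le A$. All of these may depend on $x_0$.

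The class allows several disjoint edges, flat edges, and edges whose contrast fades to zero. A classical cartoon $f_0+f_1\mathbf 1_D$ supported inside the unit square lies in $\mathcal E^{2,2}(A)$, with $A$ determined by its $C^2$ bounds and the reach of $\partial D$.

**Definition 1.2 (Orderings).** An ordering is a bijection $N\mapsto\xi(N)$ from $\mathbb N$ to $\mathbb Z^d$. As in [12], it is *linear* if $\max(|\xi(N)|,1)\approx N^{1/d}$.

**Definition 1.3 (Recovery error).** For $\mathcal K\subset L^2(\mathbb T^d)$ and $\Omega\subset\mathbb Z^d$, put
$$\operatorname{err}(\Omega,\mathcal K)=\inf_{\mathcal D}\sup_{f\in\mathcal K}\|f-\mathcal D(\hat f|_\Omega)\|_2,\qquad \operatorname{err}_m(\mathcal K)=\inf_{|\Omega|\le m}\operatorname{err}(\Omega,\mathcal K),$$
where $\mathcal D$ ranges over all decoders. The error of any other measurement map is defined in the same way.

Constants in $\lesssim$ and $\approx$ may depend on $d,\alpha,\beta,A$ and on fixed auxiliary choices. They never depend on the image or the number of samples.

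## 2 Main Results

### 2.1 A Universal Ordering

**Theorem 2.1.** For each $d\ge2$, the ordering of $\mathbb Z^d$ in Definition 4.2 has the following property. Let $\alpha,\beta>1$, $A\ge10$ and $\gamma=\min(\alpha,\beta)$. There is a constant $C$ such that, for all $m\ge1$ and $\delta\ge0$, there is a decoder $\mathcal D$ with
$$\|f-\mathcal D(Y)\|_2\le C\Big(m^{-\frac{\gamma}{2(d-1)}}+\delta^{1/2}\Big)$$
whenever $f\in\mathcal E^{\alpha,\beta}(A)$ and $\sum_{N\le m}|Y_N-\hat f(\xi(N))|^2\le\delta^2$. The value of $\mathcal D(Y)$ at a point can be computed in at most $Cm^C$ elementary operations on real numbers.

The decoder uses the parameters of the class, but the ordering does not. For exact data one can also dispense with knowledge of $A$, at the price of efficiency. It suffices to return any image that matches the data and has the smallest possible integer $A$.

### 2.2 Fourier Samples vs General Measurements

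**Theorem 2.2.** Let $d\ge2$ and $\alpha,\beta>1$.

1. Every continuous measurement map $L^2\to\mathbb C^m$ has error $\gtrsim m^{-\alpha/(2(d-1))}+m^{-\beta/d}$ on $\mathcal E^{\alpha,\beta}$.
2. If $\beta\ge\min(\alpha,d-1)$, then
$$\operatorname{err}_m(\mathcal E^{\alpha,\beta})\approx m^{-\frac{\min(\alpha,\beta)}{2(d-1)}}.$$
3. If $d\ge3$ and $d-1\le\beta<\alpha$, then $m$ general linear measurements attain the bound in part 1. They therefore beat every set of $m$ frequencies by a power of $m$.

Thus our ordering is optimal among all continuous measurements if $d=2$ or $\beta\ge\alpha$. The only case in which we do not determine the Fourier rate is $1<\beta<\min(\alpha,d-1)$.

### 2.3 Standard Sampling Schemes

**Theorem 2.3.** Let $\mathcal E=\mathcal E^{\alpha,\alpha}$ with $\alpha>1$.

1. The first $m$ frequencies of a linear ordering have error $\gtrsim m^{-\alpha/(2d)}$ on $\mathcal E$.
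2. Fix a norm on $\mathbb R^d$. Include each $\xi$ in $\Omega$ independently with probability $p_\xi$, where $p_\xi$ is a non-increasing function of $\|\xi\|$ and $\sum p_\xi\le m$. With probability tending to one as $m\to\infty$, uniformly in $p$,
$$\operatorname{err}(\Omega,\mathcal E)\gtrsim(\log m/m)^{\alpha/(2(d-1))}.$$
3. If $d=2$, then $\operatorname{err}_m(\mathcal E+\mathcal E)\gtrsim m^{-(\alpha+1)/4}$.

Part 3 shows that the edges in Theorem 2.1 cannot be allowed to come arbitrarily close. It also limits arguments based on sparsity. In any dictionary, a bound $CN^{-r}$ for best $N$-term approximation passes from $\mathcal E$ to $\mathcal E+\mathcal E$. A uniform Fourier recovery guarantee that uses only such a bound therefore cannot reach the optimal rate.

For planar $C^2$ cartoons the results read as follows.

| Scheme | Worst-case error |
|---|---|
| Linear ordering, any decoder | $\gtrsim m^{-1/2}$ |
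| Fourier guarantee using only $N$-term rates | $\gtrsim m^{-3/4}$ |
| Independent sampling, radially decreasing density | $\gtrsim m^{-1}\log m$ |
| Ordering of Theorem 2.1 | $\approx m^{-1}$ |
| Any $m$ continuous measurements | $\gtrsim m^{-1}$ |

### 2.4 Outline of the Paper

Section 3 collects the tools. Section 4 defines the ordering and proves a stability estimate for one-dimensional functions with a single jump. Section 5 reduces the multidimensional problem to that estimate and proves Theorem 2.1. Section 6 proves Theorems 2.2 and 2.3.

## 3 Tools: Patches, Slices & Exponential Sums

Since $\mathcal E^{\alpha,\beta}(A)\subset\mathcal E^{\gamma,\gamma}(CA)$, we assume $\alpha=\beta=\gamma$ in Sections 3–5. Put $s=\lceil\gamma\rceil$. Fix a smooth even function $\psi:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$.

### 3.1 Directions & Slices

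Our *directions* are the vectors
$$v=(1,k,\dots,k^{d-1}),\qquad k=1,\dots,d(2d-1).$$
Let $V$ be their largest length. Any $d$ of them are linearly independent, so there is $\kappa\in(0,1)$ such that
$$\text{for each unit vector }\nu,\text{ at most }d-1\text{ directions satisfy }|\nu\cdot v|<2\kappa.\tag{2}$$
We split the directions into $2d-1$ groups of $d$, called *frames*.

For each direction $v$, the map $(t,y)\mapsto tv+(0,y)$ is a measure-preserving isomorphism from $\mathbb T\times\mathbb T^{d-1}$ to $\mathbb T^d$. The *slices* of a function $u$ in this direction are
$$u_\tau(y)=\int_0^1u(tv+(0,y))e(-\tau t)\,dt=\sum_{\xi\cdot v=\tau}\hat u(\xi)e(\xi'\cdot y),\qquad\tau\in\mathbb Z.$$
Let $\Pi_n$ be the Fourier multiplier $\psi(|\xi'|/n)$ on $\mathbb T^{d-1}$. It is bounded on every $L^p$, uniformly in $n$. To compute $\Pi_nu_\tau$ one needs only the frequencies with $\xi\cdot v=\tau$ and $|\xi'|\le n$.

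### 3.2 Patches

**Definition 3.1.** An *$\eta$-patch* is a function $F=a_0+a_1\mathbf 1_{\{G>0\}}$ on $\mathbb R^d$, with $G$ as in (1), such that:

- $a_0,a_1$ are supported in the unit ball about $x_0$;
- $\|a_0\|_{C^\gamma}+\|a_1\|_{C^\gamma}+|g(0)|+\|\nabla g\|_{C^{\gamma-1}}\lesssim1$;
- the normal $\nu=\nabla G/|\nabla G|$ varies by at most $\eta$ over $\mathbb R^d$.

Let $f\in\mathcal E^{\gamma,\gamma}$, and let $\chi$ be a fixed smooth cutoff supported in a ball of small radius $r$. Then $\chi f$ is an $\eta$-patch, provided $r$ is small enough in terms of $\eta,d,\gamma,A$. Indeed, let $g_0$ be the affine Taylor polynomial of $g$ at $0$, and replace $g$ by $g_0+\psi(|z'|/2r)(g-g_0)$. This does not change $\chi f$, and the new gradient is $\nabla g_0+O(r^{\min(1,\gamma-1)})$. On the torus we identify a patch with its periodization.

The next lemma quantifies the familiar fact that an edge is visible only in its normal directions; compare [7] for the $C^2$ case.

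**Lemma 3.2.** Let $F$ be a patch and $\hat\Psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Put $\Psi_n=n^d\Psi(n\,\cdot)$ for $n\ge1$. For every fixed $N$,
$$|\Psi_n*F(x)|\lesssim n^{-\gamma}+(1+n|G(x)|)^{-N}.\tag{3}$$
If the support of $\hat\Psi$ meets none of the lines $\mathbb R\nu(x)$, then
$$|\Psi_n*F(x)|\lesssim n^{-\gamma}+n^{1-\gamma}(1+n|G(x)|)^{-N}.\tag{4}$$

*Proof.* Replace $a_0,a_1$ by their Taylor polynomials of degree $s-1$ at $x$. The error is $O(n^{-\gamma})$. The first polynomial contributes nothing, because all moments of $\Psi$ vanish. The monomials of the second can be absorbed into $\Psi$ without enlarging the support of $\hat\Psi$. It therefore suffices to estimate
$$I=\int\Psi(U)\mathbf 1_{\{G(x-U/n)>0\}}\,dU.$$
Put $X=nG(x)$. The indicator is constant for $|U|<c|X|$, and $\int\Psi=0$. This proves (3).

For (4), work in the coordinates $z$ of (1). The domain of integration is $U_1<\ell(U')+b(U')$, where
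$$\ell(U')=X+\nabla g(z')\cdot U',\qquad b(U')=n\big(g(z')-g(z'-U'/n)\big)-\nabla g(z')\cdot U'.$$
With $\vartheta=\min(1,\gamma-1)$, Taylor's theorem gives
$$|b|\lesssim\min\big(|U'|,\,n^{-\vartheta}|U'|^{1+\vartheta}\big),\qquad b=b_0+O(n^{1-\gamma}|U'|^\gamma),$$
where $b_0$ is a polynomial in $U'$ with bounded coefficients.

Expand the $U_1$-integral in powers of $b$, with remainder of order $s$, and then replace $b$ by $b_0$. For $U_1$ between $\ell$ and $\ell+b$ we have $|U_1-X|\lesssim|U'|$. At such points the derivatives of $\Psi$ decay faster than any power of $1+|X|+|U'|$. Since $s\vartheta\ge\gamma-1$, we obtain
$$I=\int_{U_1<\ell(U')}\Psi\,dU+\sum_{j=1}^{s-1}\frac1{j!}\int\partial_1^{j-1}\Psi(\ell(U'),U')\,b_0(U')^j\,dU'+O\big(n^{1-\gamma}(1+|X|)^{-N}\big).$$
Each displayed integral pairs $\Psi$ with a polynomial times a distribution in the single variable $U\cdot\nu(x)$. The Fourier transform of such a product is supported on $\mathbb R\nu(x)$. Hence all these integrals vanish. ∎

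At distance $D\ge1$ from the support of $F$ we trivially have $|\Psi_n*F|\lesssim(nD)^{-N}$ for every $N$. When we periodize, only boundedly many translates therefore matter. The others contribute $O(n^{-\gamma})$ in total.

**Lemma 3.3.** Let $F$ be a patch with $|\nu\cdot v|\ge\kappa$ everywhere. Then
$$\|F_\tau-\Pi_nF_\tau\|_\infty\lesssim n^{-\gamma}\qquad\text{for }|\tau|\le\kappa n/8.$$

*Proof.* Take $\hat\Psi(\xi)=(\psi(|\xi'|/2)-\psi(|\xi'|))\,\psi(4\xi\cdot v/\kappa)$. On its support $|\xi\cdot v|\le\kappa|\xi|/2$, so (4) applies. For the stated $\tau$,
$$(\Pi_{2n}-\Pi_n)F_\tau=(\Psi_n*F)_\tau.$$
On any line in direction $v$, the function $G$ has a single zero $t_0$, and $|G|\ge\kappa|t-t_0|$. Integrating (4) along the line bounds this slice by $Cn^{-\gamma}$. Now sum over $n,2n,4n,\dots$. ∎

### 3.3 Exponential Sums

An *exponential sum of order $M$* is a function $E(l)=\sum_jp_j(l)e(-lt_j)$, where the nodes $t_j$ are real and the $p_j$ are polynomials with $\sum_j(\deg p_j+1)\le M$. The next two estimates are of Turán type [18]. Neither requires the nodes to be separated.

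**Lemma 3.4.** If $E$ has order $M$, then for all $l\in\mathbb Z$,
$$|E(l)|\le C_M(1+|l|)^M\max_{0\le j<M}|E(j)|.$$

*Proof.* The sum $E_1(l)=E(l+1)-e(-t_1)E(l)$ has order $M-1$, and vanishes if $M=1$. Moreover $\big||E(l+1)|-|E(l)|\big|\le|E_1(l)|$. Apply induction to $E_1$ and sum from $0$ to $l$. ∎

For a power of two $\rho$, define
$$H_\rho=\{a\rho+b\sigma:\ a\in\{1,\dots,2s\},\ b\in\{0,\dots,s\},\ \sigma\in\{1,2,4,\dots,\rho\}\}.$$

**Lemma 3.5.** Let $E(\tau)=p_0(\tau)+p_1(\tau)e(-\tau t_1)$ for real $\tau$, where $\deg p_j<s$ and $|t_1|\le\frac12$.

1. If $\rho|t_1|\le\frac12$, then
$$\sup_{|\tau|\le\rho}|E(\tau)|+\max_{k<2s}\rho^k|E^{(k)}(0)|\lesssim\max_{1\le a\le2s}|E(a\rho)|.$$
2. If $\rho|t_1|>\frac12$, then $\sup_{|\tau|\le\rho}(|p_0(\tau)|+|p_1(\tau)|)\lesssim\max_{H_\rho}|E|$.

*Proof.* 1. The function $Y(x)=E(\rho x)$ solves $\partial^s(\partial+i\theta)^sY=0$, with $\theta=2\pi\rho t_1\in[-\pi,\pi]$. Consider the linear map from the initial data of this equation to $(Y(1),\dots,Y(2s))$. It depends continuously on $\theta$.

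For $\theta=0$ the map is invertible by polynomial interpolation. For $\theta\ne0$, the sequence $Y(a)$ satisfies a recurrence of order $2s$. If it vanishes at $1,\dots,2s$, it vanishes at all positive integers, and then $Y=0$ because $e^{-i\theta}\ne1$. By compactness the inverses are uniformly bounded, which proves part 1.

2\. Choose $\sigma\in\{1,2,4,\dots,\rho\}$ with $\frac14<\sigma|t_1|\le\frac12$. Let $T$ be translation by $\sigma$ and $\lambda=e(-\sigma t_1)$, so that $|\lambda-1|\ge1$. Then
$$(T-1)^sE(\tau)=e(-\tau t_1)(\lambda T-1)^sp_1(\tau).$$
Norm the polynomials of degree less than $s$ by their supremum on $[-\rho,\rho]$. On this space $T-1$ is bounded and nilpotent. Hence $\lambda T-1=(\lambda-1)+\lambda(T-1)$ has a bounded inverse. Evaluating at $\tau=\rho,\dots,s\rho$ bounds $p_1$. The values of $E$ at the same points then bound $p_0$. ∎

## 4 The Sampling Pattern & One-dimensional Estimates

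### 4.1 The Ordering

Let $R\ge4$ be a power of four, and let $\Lambda$ be the least power of two with $\Lambda\ge(\log R)^3$. Put
$$K=R^{1/2},\qquad R_1=R/\Lambda^4.$$
The *levels* are the powers of two $\rho\in[K,R_1]$. For each level set
$$w_\rho=(R/\rho)^{1/2},\qquad n_\rho=(R\rho)^{1/2}/\Lambda.$$
Note that $\Lambda^2\le w_\rho\le\rho^{1/2}$ and $\Lambda\rho\le n_\rho\le R$.

**Definition 4.1 (Pattern).** For a power of two $q$, the set $\Omega_{q,R}\subset\mathbb Z^d$ is the union of:

- the *core* $|\xi|\le qK$;
- the *inner slabs* $|\xi\cdot v-a\rho-b\sigma|\le2w_\rho$, $|\xi'|\le2n_\rho$;
- the *outer slabs* $|\xi\cdot v-aR|\le q$, $|\xi'|\le qR$.

Here $v$ runs over the directions, $\rho$ over the levels, $\sigma$ over $\{1,2,4,\dots,\rho\}$, and $a,b$ over $\{0,\dots,q\}$.

The core recovers the background. The inner slabs determine the jumps and locate the edges approximately. The outer slabs locate them to full accuracy.

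There are $O(\log^2R)$ pairs $(\rho,\sigma)$. Since $w_\rho n_\rho^{d-1}\le R^{d-1}/\Lambda$ and $K^d\le R^{d-1}$,
$$|\Omega_{q,R}|\le C_d\,q^{d+1}R^{d-1}.$$

**Definition 4.2 (Ordering).** List the sets $\Omega_{q,R}$ by increasing value of $q^{d+2}R^{d-1}$, breaking ties by $q$. List each set lexicographically, and omit repeated frequencies.

The cores exhaust $\mathbb Z^d$, so this is an ordering. The sets with $q^{d+2}R^{d-1}\le X$ have total size $\lesssim\sum_qX/q\lesssim X$. Consequently there is a constant $C'_d$ such that
$$\Omega_{q,R}\subset\{\xi(1),\dots,\xi(m)\}\quad\text{whenever}\quad m\ge C'_d\,q^{d+2}R^{d-1}.\tag{5}$$

From now on $R$ exceeds a sufficiently large constant.

### 4.2 Functions with One Jump

Fix $B\lesssim1$. Let $\mathcal S$ be the set of mean-zero functions $S$ on $\mathbb T$ with
$$\hat S(\tau)=e(-\tau t_0)\sum_{k=0}^{s-1}\frac{b_k}{(2\pi i\tau)^{k+1}}\quad(\tau\ne0),\qquad t_0\in\mathbb T,\quad b_k\in[-B,B].\tag{6}$$
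These are Eckhoff's piecewise polynomials. The $k$th derivative of $S$ jumps by $b_k$ at the knot $t_0$, and $S$ has no other singularity.

A *data vector* $z$ has entries $z^*_{aR}$ for $1\le a\le2s$. For each level $\rho$ it also has entries $z^\rho_\tau$, indexed by the integers within distance $w_\rho$ of $H_\rho$. The Fourier coefficients of a function $u$ on $\mathbb T$ form a data vector, which we denote by $\hat u$. Define
$$N_*(z)=\max_a|z^*_{aR}|,\qquad N_\rho(z)=\frac1{w_\rho}\max_{\tau\in H_\rho}\sup_{t\in\mathbb T}\Big|\sum_l\psi\Big(\frac l{w_\rho}\Big)\Big(\frac{\tau+l}\rho\Big)^sz^\rho_{\tau+l}\,e(lt)\Big|,$$
$$Q(z)=N_*(z)+\sum_\rho\rho N_\rho(z)^2+R\Lambda^{16s}N_{R_1}(z)^2.$$
We have $Q(z+\tilde z)\le2Q(z)+2Q(\tilde z)$ and $N_\rho(z)\lesssim\max_\tau|z^\rho_\tau|$.

**Lemma 4.3.** Put $\varepsilon_\rho=\rho^{-\gamma}w_\rho^{-1}+n_\rho^{-\gamma}$. Then
$$\sum_\rho\rho\varepsilon_\rho^2+R\Lambda^{16s}\varepsilon_{R_1}^2\lesssim R^{-\gamma}.\tag{7}$$
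Moreover, $Q(\hat u)\lesssim R^{-\gamma}$ whenever $\|u\|_{C^\gamma(\mathbb T)}\lesssim1$.

*Proof.* Since $\gamma>1$, we have
$$\sum_\rho\rho^{1-2\gamma}w_\rho^{-2}\lesssim K^{2-2\gamma}R^{-1}=R^{-\gamma},\qquad \sum_\rho\rho n_\rho^{-2\gamma}\lesssim\Lambda^{2\gamma}K^{1-\gamma}R^{-\gamma}\lesssim R^{-\gamma}.$$
The last term in (7) is $\lesssim\Lambda^{16s+8\gamma}R^{1-2\gamma}\lesssim R^{-\gamma}$.

For the second claim, $N_*(\hat u)\lesssim R^{-\gamma}$. Up to a modulation, the sum defining $N_\rho(\hat u)$ is the convolution of $u$ with a kernel. Two summations by parts bound this kernel by $Cw_\rho(1+w_\rho|t|)^{-2}$ on $[-\frac12,\frac12]$, so its $L^1$ norm is bounded. It annihilates trigonometric polynomials of degree at most $\rho/2$. Jackson's theorem gives $N_\rho(\hat u)\lesssim\rho^{-\gamma}/w_\rho$, and (7) applies. ∎

**Proposition 4.4.** If $u=S_1-S_0$ with $S_0,S_1\in\mathcal S$, then
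$$\sum_{|\tau|\ge K/2}|\hat u(\tau)|^2\lesssim Q(\hat u).$$

*Proof.* Both sides are translation invariant. We may assume that the knots of $S_0$ and $S_1$ are $0$ and $t_1\in[-\frac12,\frac12]$. By (6), the function $E(\tau)=(2\pi i\tau)^s\hat u(\tau)$ extends to a sum of the form in Lemma 3.5. Write $N_\rho=N_\rho(\hat u)$ and $N_*=N_*(\hat u)$.

*Frequencies up to $R_1$.* Let $\varphi$ be the Fejér kernel of degree $\lfloor w_\rho/(4s)\rfloor$, normalized by $\varphi(0)=1$. Put
$$\Phi(t)=1-(1-\varphi(t))^s(1-\varphi(t-t_1))^s.$$
Then $\deg\Phi\le w_\rho/2$ and $\|\Phi\|_1\lesssim1/w_\rho$. Also, $1-\Phi$ vanishes to order at least $s$ at both knots.

The numbers $E(\tau)$ are the Fourier coefficients of a combination of derivatives, of order less than $s$, of point masses at the knots. Multiplication by $\Phi$ leaves this distribution unchanged. Therefore
$$E(\tau)=\int_{\mathbb T}\Phi(t)\sum_l\psi(l/w_\rho)E(\tau+l)e(lt)\,dt.$$
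It follows that $|E|\lesssim\rho^sN_\rho$ on $H_\rho$. Either case of Lemma 3.5 now gives
$$\sup_{|\tau|\le\rho}|E(\tau)|\lesssim\rho^sN_\rho.\tag{8}$$
Thus the range $\rho/2\le|\tau|\le\rho$ contributes $\lesssim\rho N_\rho^2$.

*Frequencies between $R_1$ and $R$.* For $|\tau|\le3sR$, apply Lemma 3.4 to $l\mapsto E(l\tau/j)$ with $j=6s^2\Lambda^4$. Its first $2s$ values are controlled by (8) with $\rho=R_1$. Evaluating at $l=j$ gives
$$\sup_{|\tau|\le3sR}|E(\tau)|\lesssim\Lambda^{8s}R_1^sN_{R_1}.\tag{9}$$
The range $R_1\le|\tau|\le R$ therefore contributes $\lesssim R\Lambda^{16s}N_{R_1}^2$.

*Frequencies above $R$, distant knots.* Suppose that $R|t_1|>\frac12$. By Lemma 3.5(2), both polynomials $p_j$ obey the bound (9) on $[-R,R]$. Their degrees are less than $s$, so
$$|\hat u(\tau)|\lesssim\Lambda^{8s}N_{R_1}R/|\tau|\qquad(|\tau|>R).$$
The contribution is again $\lesssim R\Lambda^{16s}N_{R_1}^2$.

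*Frequencies above $R$, close knots.* Suppose that $R|t_1|\le\frac12$. Using the coefficients $b_k$ of $S_1$, define on $\mathbb R$
$$p(t)=\sum_{k<s}b_k\frac{(t-t_1)^k}{k!},\qquad W=p\,(\mathbf 1_{\{t>t_1\}}-\mathbf 1_{\{t>0\}}).$$
The function $W$ is supported between the knots. Integration by parts shows that, for some constants $c_k$,
$$E(\tau)=(2\pi i\tau)^s\hat W(\tau)+\sum_{k<s}c_k(2\pi i\tau)^{s-1-k}.\tag{10}$$
Lemma 3.5(1) gives $|E^{(k)}(0)|\lesssim R^{s-k}N_*$ for $k<2s$. Comparing Taylor coefficients in (10), we find
$$|c_k|\lesssim R^{k+1}N_*,\qquad\Big|\int t^kW(t)\,dt\Big|\lesssim R^{-k}N_*\qquad(k<s).$$
The polynomial $p$ is real and has bounded coefficients. The difference of indicators has constant sign. Hence
$$\|W\|_2^2=\Big|\int pW\Big|\lesssim N_*.$$
By (10) and Parseval's identity, $\sum_{|\tau|>R}|\hat u(\tau)|^2\lesssim N_*+RN_*^2$. Finally, (6) gives $N_*\lesssim1/R$, so this is $\lesssim N_*$. ∎

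The functional $Q$ is linear in $N_*$. This will allow us to use outer data that are accurate only in $L^1(dy)$.

## 5 The Multidimensional Case: Proof of Theorem 2.1

We show that there is $q=q(d,\gamma,A)$ such that, for large $R$, data on $\Omega_{q,R}$ with noise $\delta\le R^{-\gamma}$ give a reconstruction with
$$\|f-\tilde f\|_2^2\lesssim R^{-\gamma}.\tag{11}$$
The error bound of the theorem follows by taking the largest $R$ that satisfies both (5) and $\delta\le R^{-\gamma}$. If no large $R$ qualifies, the zero reconstruction suffices after increasing $C$.

Let $f^\delta$ be the function obtained from $f$ by replacing its coefficients on $\Omega_{q,R}$ with the data. Then $\|f^\delta-f\|_2\le R^{-\gamma}$. The decoder may use any expression in $f^\delta$ that involves only these frequencies. We first describe its two fitting steps for every $y$. Section 5.4 replaces them with finite searches, which also settles measurability.

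### 5.1 Thickening the Outer Slabs

The outer slabs have bounded thickness. We begin by predicting the slices next to them. Put $n=16sR/\kappa$.

**Proposition 5.1.** Let $v$ be a direction and $\tau=aR$, with $1\le a\le2s$. If $q$ is a sufficiently large constant, then from the data one can construct $\tilde E_y(l)$ such that
$$\int_{\mathbb T^{d-1}}|\tilde E_y(l)-\Pi_{4n}f_{\tau+l}(y)|\,dy\lesssim(1+|l|)^CR^{-\gamma},\qquad|l|\le R/4.$$

*Proof.* Put
$$\hat\Psi(\xi)=\psi\big(R|\xi'|/(4n)\big)\,\psi\big(2(\xi\cdot v-a)\big).$$
This function does not depend on $R$, and $\Pi_{4n}f_{\tau+l}=(\Psi_R*f)_{\tau+l}$ for $|l|\le R/4$. On the support of $\hat\Psi$ we have $|\xi\cdot v|\ge3\eta|\xi|$ for some constant $\eta>0$.

For the analysis, use a smooth partition of unity to write $f$ as a bounded number of $(\eta/V)$-patches. Each patch $F$ satisfies either $|\nu\cdot v|\le2\eta$ everywhere or $|\nu\cdot v|\ge\eta$ everywhere.

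In the first case (4) applies. Integrating it first in $z_1$ gives $\|\Psi_R*F\|_1\lesssim R^{-\gamma}$. All slices of $\Psi_R*F$ are therefore bounded by a single function of $y$ whose integral is $\lesssim R^{-\gamma}$.

In the second case, fix $y$. Up to $O(R^{-\gamma})$, the slice is a sum over boundedly many $k\in\mathbb Z^d$ of
$$\int_0^1(\Psi_R*F)(tv+(0,y)+k)\,e(-\tau t)\,e(-lt)\,dt.$$
On each of these lines $G$ has one zero $t_k=O(1)$, and $|G|\ge\eta|t-t_k|$. Replace $e(-lt)$ by its Taylor polynomial of degree $s-1$ at $t_k$. The integral becomes $e(-lt_k)$ times a polynomial in $l$ with bounded coefficients. By (3), the error is
$$\lesssim|l|^s\int_0^1|t-t_k|^s\big(R^{-\gamma}+(1+R|t-t_k|)^{-s-2}\big)\,dt\lesssim|l|^sR^{-\gamma}.$$

Adding the patches, we obtain
$$|\Pi_{4n}f_{\tau+l}(y)-E_y(l)|\le(1+|l|)^s\varepsilon(y),\qquad\int\varepsilon(y)\,dy\lesssim R^{-\gamma}.\tag{12}$$
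Here $E_y$ is an exponential sum with $L\lesssim1$ nodes, whose polynomials have degree less than $s$ and coefficients bounded by a fixed constant. Put $M=Ls$.

Among sums of this form, choose $\tilde E_y$ to minimize
$$\max_{0\le l<2M}|\tilde E_y(l)-\Pi_{4n}f^\delta_{\tau+l}(y)|.$$
This uses only the outer slabs if $q\ge\max(2M,64s/\kappa)$. Since $E_y$ is a candidate, (12) and the noise bound give
$$\int\max_{0\le l<2M}|\tilde E_y(l)-E_y(l)|\,dy\lesssim R^{-\gamma}.$$
The difference $\tilde E_y-E_y$ has order $2M$. Lemma 3.4 and (12) complete the proof. ∎

### 5.2 Localizing the Data

Fix a finite smooth partition of unity on $\mathbb T^d$ whose members $\chi$ are supported in balls of radius $r<1/(4V)$. Take $r$ so small that each $F=\chi f$ is a $(\kappa/V)$-patch.

We may arrange that $|\hat\chi(\zeta)|\lesssim\exp(-c|\zeta|^{1/2})$ by convolving the indicators of small cubes with a Gevrey bump. Since $\Lambda\ge(\log R)^3$, there is a trigonometric polynomial $\chi^\flat$, with frequencies $|\zeta|\le\Lambda/V$, such that $\|\chi-\chi^\flat\|_\infty\lesssim R^{-\gamma}$. Its slices vanish for $|l|>\Lambda$ and satisfy $\|\chi^\flat_l\|_\infty\lesssim(1+|l|)^{-N}$ for every fixed $N$. Moreover,
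$$\|\chi^\flat f^\delta-F\|_2+\|\chi^\flat f-F\|_2\lesssim R^{-\gamma}.\tag{13}$$

For each $\chi$, $v$ and $y$, form the data vector $z(y)$ with entries
$$z^\rho_\tau=\Pi_{n_\rho}(\chi^\flat f^\delta)_\tau,\qquad z^*_{aR}=\Pi_n\Big(\sum_{|l|\le\Lambda}\chi^\flat_{-l}\,\tilde E_{(\cdot)}(l)\Big),$$
where $\tilde E$ is given by Proposition 5.1 for $\tau=aR$. The entries $z^\rho_\tau$ use only the inner slabs, because $\Lambda\le\min(w_\rho,n_\rho)$.

Call $v$ *good* for $F$ if $|\nu\cdot v|\ge\kappa$ everywhere. By (2), all but at most $d-1$ directions are good. The decoder does not need to know which ones.

**Lemma 5.2.** Let $v$ be good for $F$, and put $u^y(t)=F(tv+(0,y))$. Then
$$\int Q\big(z(y)-\widehat{u^y}\big)\,dy\lesssim R^{-\gamma}.$$

*Proof.* We have $\widehat{u^y}(\tau)=F_\tau(y)$. The indices at level $\rho$ are $O(\rho)$, whereas $n_\rho\ge\Lambda\rho$. Lemma 3.3, (13) and Parseval's identity therefore give
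$$\int\max_\tau|z^\rho_\tau(y)-F_\tau(y)|^2\,dy\lesssim n_\rho^{-2\gamma}+R^{-2\gamma}\lesssim\varepsilon_\rho^2.$$
By (7), the quadratic terms of $Q$ have integral $\lesssim R^{-\gamma}$.

For the remaining term, each $\chi^\flat_l$ has degree at most $\Lambda\le n$. Hence
$$\Pi_n(\chi^\flat f)_{aR}=\Pi_n\Big(\sum_{|l|\le\Lambda}\chi^\flat_{-l}\,\Pi_{4n}f_{aR+l}\Big).$$
The rapid decay of $\|\chi^\flat_l\|_\infty$ absorbs the polynomial growth in Proposition 5.1. Thus $\|z^*_{aR}-\Pi_n(\chi^\flat f)_{aR}\|_1\lesssim R^{-\gamma}$. Since $aR\le\kappa n/8$, Lemma 3.3 and (13) yield $\|z^*_{aR}-F_{aR}\|_1\lesssim R^{-\gamma}$. ∎

### 5.3 The Reconstruction

For each $\chi$, $v$ and $y$, choose $\tilde S^y\in\mathcal S$ to minimize $Q(z(y)-\hat S)$ over $S\in\mathcal S$. Define $\tilde S_v$ on $\mathbb T^d$ by $\tilde S_v(tv+(0,y))=\tilde S^y(t)$. Let $P_v$ be the multiplier $\psi(\xi\cdot v/K)$, and set
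$$h_v=(I-P_v)\tilde S_v.$$

Suppose that $v$ is good. Since the first coordinate of $v$ is $1$ and $r<1/(4V)$, each closed line in direction $v$ meets the ball supporting $\chi$ in at most one arc. It crosses the edge there at most once. Subtracting the jumps gives
$$u^y=S^y+r^y,\qquad S^y\in\mathcal S,\qquad\|r^y\|_{C^\gamma}\lesssim1,$$
provided $B$ is a sufficiently large constant.

By minimality and Lemma 4.3,
$$Q\big(\widehat{S^y}-\widehat{\tilde S^y}\big)\le4Q\big(z(y)-\widehat{S^y}\big)\lesssim Q\big(z(y)-\widehat{u^y}\big)+R^{-\gamma}.$$
Jackson's theorem gives $\sum_{|\tau|\ge K/2}|\widehat{r^y}(\tau)|^2\lesssim K^{-2\gamma}=R^{-\gamma}$. Applying Proposition 4.4 on each line and integrating with Lemma 5.2, we conclude that
$$\|h_v-(I-P_v)F\|_2^2\lesssim R^{-\gamma}.\tag{14}$$

For a frame $v_1,\dots,v_d$ there is the telescoping identity
$$F=P_{v_1}\cdots P_{v_d}F+\sum_{i=1}^dP_{v_1}\cdots P_{v_{i-1}}(I-P_{v_i})F.$$
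Accordingly, associate with this frame the estimate
$$\operatorname{Re}\Big(P_{v_1}\cdots P_{v_d}(\chi^\flat f^\delta)+\sum_{i=1}^dP_{v_1}\cdots P_{v_{i-1}}h_{v_i}\Big).\tag{15}$$
The first multiplier is supported in $|\xi|\lesssim K$, so the first term uses only the core if $q$ is large enough. All the $P_v$ are contractions on $L^2$. If every direction in the frame is good, (13) and (14) show that (15) has squared error $\lesssim R^{-\gamma}$.

At least $d$ of the $2d-1$ frames consist entirely of good directions. Let $\tilde F$ be the pointwise median of the $2d-1$ estimates. At each point it lies between the smallest and largest estimates from these good frames. Its squared error is therefore at most the sum of theirs, which is $\lesssim R^{-\gamma}$. Summing over the partition of unity proves (11).

### 5.4 Finite Computation

The inputs to both fitting steps are trigonometric polynomials in $y$, of degree $O(R)$ and size $R^{O(1)}$. Perform each fit only on a grid of mesh $R^{-C}$ in $y$, and use the result throughout the corresponding cell. Restrict the nodes, knots and coefficients to grids of the same mesh.

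For large $C$, these roundings change each input and each candidate value by $O(R^{-\gamma})$. This is already allowed in the proof of Proposition 5.1. It is also harmless in Section 5.3, because a data vector with entries $O(R^{-\gamma})$ has $Q\lesssim R^{-\gamma}$ by (7). By Bernstein's inequality, the supremum in $N_\rho$ is within a factor of two of the maximum over $8\lceil w_\rho\rceil$ equally spaced points.

Each fit has a bounded number of parameters, so exhaustive search takes $R^{O(1)}$ operations. The coefficients of $\chi^\flat$ can be found to the required accuracy by quadrature. The fitted functions are step functions in $y$ with explicit Fourier coefficients, and $\tilde S_v$ has uniformly bounded variation in $t$. A Fourier partial sum of degree $R^{O(1)}$ thus approximates $\tilde S_v$ within $R^{-\gamma}$ in $L^2$.

With this replacement, (15) is a trigonometric polynomial computed in $R^{O(1)}$ operations. The reconstruction is a bounded sum of medians of such polynomials. This completes the proof of Theorem 2.1. ∎

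## 6 Limits on Recovery: Proof of Theorems 2.2 and 2.3

If two images have the same measurements, every decoder errs by at least half their distance on one of them. All the lower bounds below use this observation. Fixed bump functions are scaled so that the images constructed lie in the class.

### 6.1 Continuous Measurements: Proving Theorem 2.2 Part 1

We use the Borsuk–Ulam theorem, as in [9]. Let $N\ge4m$. The values of real polynomials of degree at most $2m$ at $N$ distinct points form a subspace of $\mathbb R^N$ of dimension $2m+1$. Each nonzero vector in it has at most $2m$ zero entries. By compactness there is $\varepsilon>0$ such that each unit vector in it has at least $N/2$ entries of modulus at least $\varepsilon$.

Divide by $\varepsilon$ and clip the entries to $[-1,1]$. This gives an odd continuous map $c:\mathbb S^{2m}\to[-1,1]^N$ whose values have at least $N/2$ entries equal to $\pm1$. Consequently, for any continuous family $c\mapsto f_c\in L^2$, there is such a vector $c$ for which $f_c$ and $f_{-c}$ have the same measurements.

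Let $\phi$ be a smooth bump on $[-\frac14,\frac14]$ that is a positive constant near $0$. Let $\phi_0$ be a small nonzero bump in the open unit cube. With $N=k^{d-1}\approx m$, take the periodic images
$$f_c(x)=\phi(x_1)\mathbf 1_{\{x_1>g_c(x')\}},\qquad g_c(x')=k^{-\alpha}\sum_jc_j\phi_0(kx'-j).$$
Then $\|f_c-f_{-c}\|_2^2\approx\|g_c\|_1\gtrsim k^{-\alpha}$, which gives the first term. For the second, take $N=k^d\approx m$ and $f_c=k^{-\beta}\sum_jc_j\phi_0(kx-j)$, now with a bump in $d$ variables. Here $\|f_c-f_{-c}\|_2\gtrsim k^{-\beta}$. ∎

### 6.2 Hiding an Edge: Proving Theorem 2.2 Part 2 & Theorem 2.3 Part 3

Every set of frequencies samples some line through the origin poorly. For a unit vector $\theta$, write $\xi^\perp$ for the component of $\xi$ orthogonal to $\theta$.

**Lemma 6.1.** Let $|\Omega|\le2m$ and $N>\lambda\ge d-1$. There is a unit vector $\theta$ such that
$$\sum_{\xi\in\Omega}(1+|\xi|)^\lambda(1+|\xi^\perp|)^{-N}\lesssim m^{\lambda/(d-1)}.$$

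*Proof.* The term $\xi=0$ is harmless. Put $R=m^{1/(d-1)}$ and choose $\theta$ uniformly at random. For $\xi\ne0$, the variable $a_\xi=|\xi^\perp|/|\xi|$ satisfies $\mathbb P(a_\xi\le t)\lesssim t^{d-1}$. So, for a small $c>0$, with probability at least $3/4$ we have $a_\xi\ge c/R$ for all nonzero $\xi\in\Omega$.

On this event each summand is $\lesssim r^\lambda(1+ra_\xi)^{-N}$, where $r=\min(|\xi|,R)$. The expectation of this bound is $\lesssim r^{\lambda-d+1}\le R^{\lambda-d+1}$. Sum over $\Omega$ and apply Markov's inequality. ∎

Given $m$ frequencies, add their negatives to obtain a symmetric set $\Omega$. Let $\phi$ now be a bump in the ball of radius $1/4$ that is a positive constant near $0$. Put
$$\phi_t=\phi\,\mathbf 1_{\{\theta\cdot x>t\}},\qquad h=\phi_0-\phi_\varepsilon,\qquad u=\sum_{\xi\in\Omega}\hat h(\xi)e(\xi\cdot x).$$
The function $u$ is real. Integration by parts in the directions orthogonal to $\theta$ gives $|\hat h(\xi)|\lesssim\varepsilon(1+|\xi^\perp|)^{-N}$.

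Suppose that $\beta\ge d-1$. Choose $\theta$ by Lemma 6.1 with $\lambda=\beta$, and take $\varepsilon=cm^{-\beta/(d-1)}$ with $c$ small. Then $\|u\|_{C^\beta}\le1$. The images $\phi_0$ and $\phi_\varepsilon+u$ lie in $\mathcal E^{\alpha,\beta}$ and have the same coefficients on $\Omega$.

On a set of measure $\gtrsim\varepsilon$ we have $|h(x)-h(x+\varepsilon\theta)|\gtrsim1$. The corresponding difference of $u$ is $O(\varepsilon)$. Hence $\|h-u\|_2\gtrsim\varepsilon^{1/2}$, and
$$\operatorname{err}_m(\mathcal E^{\alpha,\beta})\gtrsim m^{-\beta/(2(d-1))}.$$
Together with part 1 and Theorem 2.1, this proves Theorem 2.2(2).

For Theorem 2.3(3), take instead $h=\phi_0-2\phi_\varepsilon+\phi_{2\varepsilon}$. Cancellation between the two strips gives
$$|\hat h(\xi)|\lesssim\varepsilon^2(1+|\xi|)(1+|\xi^\perp|)^{-N}.$$
Use Lemma 6.1 with $d=2$ and $\lambda=\alpha+1$, and take $\varepsilon=cm^{-(\alpha+1)/2}$. The functions $\phi_0+\phi_{2\varepsilon}$ and $\phi_\varepsilon+(\phi_\varepsilon+u)$ lie in $\mathcal E+\mathcal E$ and have the same data. As before, their distance is $\gtrsim\varepsilon^{1/2}$. ∎

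### 6.3 General Linear Measurements: Proving Theorem 2.2 Part 3

This is a standard entropy argument; compare [5]. Put $r=\min(\alpha/(2(d-1)),\beta/d)$. The hypotheses imply $r>\beta/(2(d-1))\ge\frac12$.

Cover the torus by boundedly many balls of radius $1/A$. On each, approximate $f_0,f_1$ uniformly within $\varepsilon$, and $g,O$ within $\varepsilon^2$. The entropy bounds for Hölder balls [13] show that the class has an $\varepsilon$-net in $L^2$ of size at most $\exp(C\varepsilon^{-1/r})$.

After an orthogonal projection that costs $O(m^{-r})$, we may assume that the class lies in a finite-dimensional space. For $k\ge0$, choose nets $\mathcal N_k$ of size at most $\exp(cm2^k)$ and radius $O((m2^k)^{-r})$, where $c$ is small.

Let $\Gamma$ be a Gaussian matrix with $m$ rows and entries of variance $1/m$. For large $m$, Gaussian concentration and a union bound give, with positive probability,
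$$\|\Gamma u\|\ge\tfrac12\|u\|\quad(u\in\mathcal N_0-\mathcal N_0),\qquad \|\Gamma u\|\le C2^{k/2}\|u\|\quad(u\in\mathcal N_{k+1}-\mathcal N_k).$$
If $\Gamma f=\Gamma\tilde f$, expanding both images along the nets yields
$$\|f-\tilde f\|_2\lesssim\sum_{k\ge0}2^{k/2}(m2^k)^{-r}\lesssim m^{-r}.$$
Any image consistent with the measurements is therefore a suitable reconstruction. ∎

### 6.4 Linear Orderings & Random Sampling: Proving Theorem 2.3 Parts 1 & 2

For nonzero $k\in\mathbb Z^{d-1}$, let
$$Z_k=\{\xi\in\mathbb Z^d:\ \xi'=jk\text{ for some integer }j\ne0\}.$$
With $\phi$ as in Section 6.1, consider
$$f_\pm(x)=\phi(x_1)\mathbf 1_{\{x_1>\pm c|k|^{-\alpha}\cos(2\pi k\cdot x')\}}.$$
These images depend on $x'$ only through $k\cdot x'$, and they are translates of each other in $x'$. Their Fourier coefficients therefore agree outside $Z_k$. Consequently
$$\Omega\cap Z_k=\emptyset\quad\Longrightarrow\quad\operatorname{err}(\Omega,\mathcal E)\gtrsim|k|^{-\alpha/2}.\tag{16}$$
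For a linear ordering we can take $|k|\approx m^{1/d}$. This proves part 1.

Part 2 is a coupon collector argument. A centred ball of radius $r$ contains $\lesssim r^2/|k|$ points of $Z_k$, and none unless $r\gtrsim|k|$. So $Z_k$ contains a fraction $\lesssim|k|^{1-d}$ of the lattice points of any centred ball. The level sets of $p$ are such balls, and hence
$$\sum_{\xi\in Z_k}p_\xi\lesssim m|k|^{1-d}.\tag{17}$$

Put $n=(C_1m/\log m)^{1/(d-1)}$. Consider all $k$ whose first entry is a prime in $(n,2n]$ and whose other entries lie in $[1,n]$. There are $\gtrsim m/\log^2m$ of them. On their sets $Z_k$, monotonicity gives $p_\xi\lesssim m/n^d=o(1)$.

By (17), for large $C_1$ and $m$, each $Z_k$ is missed with probability at least
$$\exp\Big(-2\sum_{\xi\in Z_k}p_\xi\Big)\ge m^{-1/2}.$$
The expected number of missed sets therefore tends to infinity.

If $d\ge3$, the chosen vectors are primitive and pairwise non-parallel. The sets $Z_k$ are then disjoint, and the events are independent. If $d=2$, distinct primes satisfy $Z_k\cap Z_{\tilde k}=Z_{k\tilde k}$. By (17), the probability of missing both is at most $\exp(Cm/n^2)=1+o(1)$ times the product of the two probabilities.

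In either case, Chebyshev's inequality shows that some $Z_k$ is missed with probability tending to one. Now apply (16). ∎

## References

[1] B. Adcock, S. Brugiapaglia and M. King-Roskamp. Do log factors matter? On optimal wavelet approximation and the foundations of compressed sensing. *Found. Comput. Math.* 22, 2022. arXiv:1905.10028.

[2] B. Adcock, A. C. Hansen, C. Poon and B. Roman. Breaking the coherence barrier: a new theory for compressed sensing. *Forum Math. Sigma* 5, 2017.

[3] G. S. Alberti, A. Felisi and I. Güleken. On the sample complexity of Fourier compressed sensing: wavelets versus shearlets. arXiv:2607.20020, 2026.

[4] D. Batenkov. Complete algebraic reconstruction of piecewise-smooth functions from Fourier data. *Math. Comp.* 84, 2015. arXiv:1211.0680.

[5] D. Batenkov, O. Friedland and Y. Yomdin. Sampling, metric entropy and dimensionality reduction. arXiv:1308.2781, 2013.

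[6] D. Batenkov and Y. Yomdin. Algebraic Fourier reconstruction of piecewise smooth functions. *Math. Comp.* 81, 2012. arXiv:1005.1884.

[7] E. J. Candès and D. L. Donoho. New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. *Comm. Pure Appl. Math.* 57, 2004.

[8] E. J. Candès, J. Romberg and T. Tao. Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information. *IEEE Trans. Inform. Theory* 52, 2006.

[9] R. DeVore, R. Howard and C. Micchelli. Optimal nonlinear approximation. *Manuscripta Math.* 63, 1989.

[10] D. L. Donoho. Sparse components of images and optimal atomic decompositions. *Constr. Approx.* 17, 2001.

[11] K. S. Eckhoff. Accurate reconstructions of functions of finite regularity from truncated Fourier series expansions. *Math. Comp.* 64, 1995.

[12] A. Jones, B. Adcock and A. Hansen. Analyzing the structure of multidimensional compressed sensing problems through coherence. arXiv:1610.07497, 2016.

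[13] A. N. Kolmogorov and V. M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. *Amer. Math. Soc. Transl. (2)* 17, 1961.

[14] F. Krahmer and R. Ward. Stable and robust sampling strategies for compressive imaging. *IEEE Trans. Image Process.* 23, 2014.

[15] G. Kutyniok and W.-Q Lim. Optimal compressive imaging of Fourier data. *SIAM J. Imaging Sci.* 11:507–546, 2018. arXiv:1510.05029.

[16] M. Levinov, Y. Yomdin and D. Batenkov. Algebraic reconstruction of piecewise-smooth functions of two variables from Fourier data. arXiv:2503.02254, 2025.

[17] J. W. Siegel. Nearly optimal bounds on the Fourier sampling numbers of Besov spaces. arXiv:2508.13991, 2025.

[18] P. Turán. *On a New Method of Analysis and its Applications.* Wiley, 1984.
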